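\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Co}{\mathbb{C}_0}
\newcommand{\Do}{\mathbb{D}_0}
\newcommand{\cA}{\mathcal{A}_\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\tv}{\widetilde v}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\tG}{\widetilde G}
\newcommand{\De}{D_\varepsilon}
\newcommand{\We}{W_\varepsilon}
\newcommand{\Se}{S_\varepsilon}
\newcommand{\Uo}{U_{0,\varepsilon}}
\newcommand{\US}{U_{0,\varepsilon,S}}
\newcommand{\Uosc}{U_{0,\varepsilon,osc}}
\newcommand{\Lvh}{L^{\infty,2}_{v,h}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ls}{\lesssim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
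\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of the asymptotics for strong solutions of the strongly stratified Boussinesq system with large ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Charve proved that, when the Froude number $\ee$ is small, the strongly stratified Boussinesq system has global strong solutions for data containing a vertical temperature profile and an oscillating part of size $\ee^{-\gamma}$, and that these solutions converge at an explicit rate. We give a short self-contained proof. The nonlinear part consists of H\"older's inequality and a contraction argument on the whole time axis. The linear part consists of two applications of van der Corput's lemma and of one integration by parts in time, which reduces arbitrary viscosities $\nu,\nu'$ to equal ones. No expansion of eigenvalues and no $\ee$-dependent frequency cut-off is needed. As a by-product, the data sizes and rates previously obtained for $\nu=\nu'$ hold for all $\nu,\nu'>0$.
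\end{abstract}

\section{Introduction}

\subsection{The strongly stratified Boussinesq system}

A viscous fluid in $\R^3$ under strong stable stratification, without rotation, is modelled by
\begin{equation}\tag{$S_\ee$}\label{S}
\begin{cases}
\p_tU_\ee+v_\ee\cdot\n U_\ee-LU_\ee+\frac1\ee\cB U_\ee=-\frac1\ee(\n\Phi_\ee,0),\qquad {\rm div}\,v_\ee=0,\\
U_{\ee|t=0}=\Uo(x)+\tth_{0,\ee}(x_3)\,e_4 .
\end{cases}
\end{equation}
Here $U_\ee=(v_\ee,\theta_\ee)\in\R^3\times\R$ gathers the velocity and the potential temperature, $e_4=(0,0,0,1)$, and
$$
LU_\ee=(\nu\Delta v_\ee,\nu'\Delta\theta_\ee),\qquad \cB f=(0,0,f^4,-f^3),\qquad \nu,\nu'>0 .
$$
The limit $\ee\to0$ with a vertical profile $\tth_{0,\ee}$ in the data was studied by Charve, in \cite{C1} for weak solutions and in \cite{C2} for strong ones. Our purpose is to reprove the global existence and convergence theorems of \cite{C2} by a simpler route. We refer to statements of \cite{C2} by their numbers in the arXiv version.

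\subsection{Notations}

We set $\nu_0=\min(\nu,\nu')$, $f^h=(f^1,f^2)$ and $f\cdot\n=\sum_{i=1}^3f^i\p_i$. The divergence and the Leray projector $\bP$ act on the first three components. We write $L^pL^r=L^p(I;L^r(\R^3))$, where the time interval $I$ is $\R_+$ unless otherwise stated, and
$$
\dot E^\sigma=\cC_b(I;\dot H^\sigma)\cap L^2(I;\dot H^{\sigma+1}),\qquad E^\sigma=\dot E^0\cap\dot E^\sigma,\qquad \|f\|_{\Lvh}=\sup_{x_3}\|f(\cdot,x_3)\|_{L^2(\R^2)} .
$$
The norm of an intersection is the sum of the norms. The dyadic blocks $\ddj$ localize frequencies in $2^j\cC$, where $\cC=\{\frac34\le|\xi|\le\frac83\}$, and the Besov spaces $\dot B^\sigma_{2,1}$ are those of \cite{BCD}. The frequency of internal waves is
$$
\omega(\xi)=|\xi_h|/|\xi| .
$$

\subsection{The stratified/oscillating structure and the limit system}

Let $\bP_2f=(\n_h^\perp\Delta_h^{-1}(\p_1f^2-\p_2f^1),0,0)$. In Fourier variables this is the orthogonal projection on $(\xi_h^\perp,0,0)$, so $\bP\bP_2=\bP_2\bP=\bP_2$. A field is \emph{stratified} if it lies in the range of $\bP_2$, and \emph{oscillating} if it lies in the range of $\bP-\bP_2$. The divergence-free field $\Uo$ splits accordingly as $\US+\Uosc$.

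Given a stratified field $\tv_0=(\tv_0^h,0,0)$, the limit system is
\begin{equation}\label{lim}
\p_t\tv-\nu\Delta\tv=-\bP_2(\tv\cdot\n\tv),\quad \tv_{|t=0}=\tv_0,\qquad\mbox{and}\qquad \tth_\ee(t)=e^{\nu't\p_3^2}\tth_{0,\ee}.
\end{equation}
Equivalently, $\tv=(\tv^h,0,0)$ with $\p_t\tv^h+\tv^h\cdot\n_h\tv^h-\nu\Delta\tv^h=-\n_h\widetilde\pi$ and ${\rm div}_h\tv^h=0$.

\subsection{Reformulation of the system}

Put $\De=U_\ee-\tv-\tth_\ee e_4$ and
$$
\cA=-L+\tfrac1\ee\bP\cB,\qquad \Lambda f=\tv\cdot\n f+f\cdot\n\tv+f^3\p_3\tth_\ee\,e_4,\qquad \tG=-(\bP-\bP_2)(\tv\cdot\n\tv).
$$
We have $\cB\tv=0$ and $\tv\cdot\n\tth_\ee=0$, and $\cB(\tth_\ee e_4)=(0,0,\tth_\ee(t,x_3),0)$ is a gradient. Hence \eqref{S} becomes
\begin{equation}\label{D}
\p_t\De+\cA\De+\bP(\Lambda\De+\De\cdot\n\De)=\tG,\qquad D_{\ee|t=0}=\Uo-\tv_0 .
\end{equation}
As in \cite{C2}, a \emph{global strong solution} of \eqref{S} is one for which $\De$ solves \eqref{D} and belongs to $E^{1/2}([0,T])$ for every $T$.

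Let $\Se(t)=e^{-t\cA}$, acting on divergence-free fields. On such fields the symbol of $\bP\cB$ is skew-symmetric, so
\begin{equation}\label{decay}
|\widehat{\Se(t)f}(\xi)|\le e^{-\nu_0t|\xi|^2}|\widehat f(\xi)| .
\end{equation}
The waves to be removed from $\De$ are
\begin{equation}\label{W}
\We(t)=\Se(t)\Uosc+\int_0^t\Se(t-\tau)\tG(\tau)\,d\tau .
\end{equation}

\subsection{Existence and convergence results}

Let $B_\delta=\dot B_{2,1}^{-3/4}(\R)\cap\dot B_{2,1}^{-1/4+\delta}(\R)$. The standing assumption of \cite{C2} is that $\Uo\in H^{1/2}$ and, for some $\Co,\alpha_0>0$,
\begin{equation}\tag{$H_\delta$}\label{H}
\begin{cases}
\|\tv_0\|_{H^{1/2+\delta}}\le\Co,\qquad \|\US-\tv_0\|_{H^{1/2+\delta}}\le\Co\ee^{\alpha_0},\\
\|\tth_0\|_{B_\delta}\le\Co,\qquad \|\tth_{0,\ee}-\tth_0\|_{B_\delta}\to0\ \mbox{ as }\ee\to0 .
\end{cases}
\end{equation}
We measure the oscillating part by
$$
N_\ee=\|\Uosc\|_{\dot H^{1/2}\cap\dot H^{1/2+\delta}} .
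$$
For every $c>0$, $N_\ee$ is at most twice the norm of $\Uosc$ in $\dot H^{1/2-c\delta}\cap\dot H^{1/2+\delta}$, which is the norm used in \cite{C2}. The following simplified statement therefore contains \cite[Theorem 1.6]{C2}.

\begin{thm}\label{T1}
Let $\nu,\nu'>0$ and $\delta\in]0,\frac18]$, and assume \eqref{H}. There are $\gamma,K,\ee_0,\Do>0$ such that, if $\ee\le\ee_0$ and $N_\ee\le\Co\ee^{-\gamma}$, then \eqref{S} has a unique global strong solution, $\De\in E^{1/2+\delta/2}$, and $\|\De\|_{L^2L^\infty}\le\Do\ee^K$.
\end{thm}

\subsection{Precise statement of the main results}

The next two theorems correspond to Theorems 1.8 and 1.9 of \cite{C2}. The first of those is expressed with truncated waves, which we recall only for the sake of comparison:
$$
\We^T=\chi\Big(\frac{|\n|}{R_\ee}\Big)\Big(1-\chi\Big(\frac{|\n_h|}{2r_\ee}\Big)\Big)\We,\qquad R_\ee=\ee^{-1/1554},\quad r_\ee=\ee^{1/259}=R_\ee^{-6}.
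$$
Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ near $[-\frac12,\frac12]$, and $\chi$ is supported in $[-1,1]$.

\begin{thm}\label{T2}
Let $\nu,\nu'>0$, $\delta\in]0,1]$, $\eta\in]0,\frac12]$ with $\eta\delta\le\frac13$, and $\gamma\in[0,\frac\delta{32}]$. Assume \eqref{H} and $N_\ee\le\Co\ee^{-\gamma}$. For small $\ee$, System \eqref{S} has a unique global strong solution, $\De\in E^{1/2+\eta\delta}$, and
\begin{equation}\label{T2a}
\|\De-\We\|_{E^{1/2+\eta\delta}}+\|\De\|_{L^2L^\infty}\le\Do\,\ee^{\min(\alpha_0,\,\delta/32)} .
\end{equation}
If moreover $\|\Uosc\|_{L^q}+\||\n|^{1/2}\Uosc\|_{L^q}\le\Co\ee^{-\gamma}$ with $q=\frac2{1+\delta}$, then
\begin{equation}\label{T2b}
\|\De-\We^T\|_{E^{1/2+\eta\delta}}\le\Do\,\ee^{\min\left(\alpha_0,\ \frac{(1-\eta)\delta}{1554}-\gamma,\ \frac1{9324}\right)} .
\end{equation}
\end{thm}

\begin{thm}\label{T3}
Let $\nu,\nu'>0$ and $\delta\in]0,\frac18]$, and assume \eqref{H}. There is $m_0>0$ such that the following holds for small $\ee$.
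\begin{enumerate}
\item If $N_\ee\le m_0\ee^{-\delta/2}$, then \eqref{S} has a unique global strong solution and $\De\in E^{1/2}$.
\item If $N_\ee\le m(\ee)\ee^{-\delta/2}$ with $m(\ee)\to0$, then
$$\|\De-\We\|_{E^{1/2}}+\|\De\|_{L^2L^\infty}\le\Do\max\big(\ee^{\alpha_0},\ee^{\delta/2},m(\ee)\big).$$
\item If $N_\ee\le\Co\ee^{-\gamma}$ with $0<\gamma<\frac\delta2$, then
$$\|\De-\We\|_{E^{1/2+\delta/2-\gamma}}+\|\De\|_{L^2L^\infty}\le\Do\,\ee^{\min(\alpha_0,\,\delta/2-\gamma)} .$$
\end{enumerate}
\end{thm}

In both theorems, $\Do$ and $m_0$ depend only on $(\nu,\nu',\Co,\delta)$.

\begin{rem}\label{Rcomp}
{\rm (i) In \cite{C2}, Theorem \ref{T3} is stated for $\nu=\nu'$, and the $L^2L^\infty$ rate in Point 3 has $k(\frac\delta2-\gamma)$, $k<1$, in place of $\frac\delta2-\gamma$.

(ii) The rate in \cite[Theorem 1.8]{C2} is $\min(\alpha_0,\frac{(1-\eta)\delta}{3108},\frac1{9324})$. The proof there takes $\gamma=\frac{(1-\eta)\delta}{3108}$, and for this value \eqref{T2b} is exactly that rate. The statement there prints $2784$ instead of $3108$ in the definition of $\gamma$. Theorem \ref{T2} also covers this larger $\gamma$ and gives all the printed conclusions, except that the exponent for $\De-\We^T$ is then the one in \eqref{T2b}. Remark \ref{Rsharp} shows that this exception is unavoidable, so we read $2784$ as a misprint.}
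\end{rem}

All three theorems follow from one estimate.

\begin{thm}\label{Main}
Let $\nu,\nu',\Co>0$ and $\delta\in]0,\frac12]$. There are $c_0\in]0,1]$ and $\Do>0$, depending only on these numbers, with the following property. Let $\ee\in]0,1]$, let $\Uo\in H^{1/2+\delta}$ be divergence-free, and suppose $\|\tv_0\|_{H^{1/2+\delta}}\le\Co$ and $\|\tth_{0,\ee}\|_{B_\delta}\le\Co$. For $\beta\in[0,\delta[$ put
$$
s=\tfrac12+\beta,\qquad a=\tfrac12\min(\delta,\tfrac18),\qquad b=\tfrac12\min(\delta-\beta,\tfrac18),
$$
$$
d_\ee=\|\US-\tv_0\|_{H^{1/2+\delta}},\qquad M_\ee=1+N_\ee .
$$
If $d_\ee+\ee^bM_\ee\le c_0$, then \eqref{S} has a unique global strong solution, $\De\in E^s$, and
$$
\|\De-\We\|_{E^s}+\|\De\|_{L^2L^\infty}\le\Do\,(d_\ee+\ee^aM_\ee).
$$
\end{thm}

\subsection{Method and relation to earlier work}

The proof in \cite{C2} combines a local existence theory, a blow-up criterion and a bootstrap, in which eleven source terms are estimated in $L^2$ and in $\dot H^s$. The cases $\nu\ne\nu'$ and $\nu=\nu'$ are treated separately. The first uses an expansion of the eigenvalues on an $\ee$-dependent set of frequencies, and both use a delicate integral estimate from \cite{C1}. The bootstrap scheme is still the one used in recent work on related models \cite{C4}. We replace these steps by three observations.
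\begin{itemize}
\item Every source term can be placed in $L^p_tL^2_x$ by H\"older's inequality, with the same space exponents $(8,\frac83)$ for all transport terms. The solution is then built directly on $\R_+$ by contraction.
\item On oscillating fields, the part of $L$ proportional to $\nu-\nu'$ anticommutes with $\bP\cB$. One integration by parts in time removes it, at all frequencies at once.
\item In spherical coordinates, the phase $x\cdot\xi+t\omega(\xi)$ is a pure sinusoid in the polar angle. This gives the decay $|t|^{-1/2}$ in a few lines.
\end{itemize}

Several ingredients are borrowed. The decomposition of $U_\ee$, with $\tG$ forcing the waves, comes from \cite{C3,Scr,C1,C2}. Anisotropic Strichartz norms go back to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. The norm $L^8\Lvh$, the pairing of $L^2$ with $\dot H^{2s}$, and the pair $(8,\frac83)$ (for one term) all appear in \cite{C2}. The decay rate $|t|^{-1/2}$ is due to Widmayer \cite{Wid} and to Lee and Takada \cite{LT}, who also derived Strichartz estimates and global solutions for $\nu=\nu'$ and a small stratified part. Gentil and Tabary \cite{GT} gave a different approach to the inviscid Strichartz estimate, through restriction theory. The integration by parts is the classical averaging argument (see \cite{Sch}), and the mean viscosity $\frac{\nu+\nu'}2$ is visible in the eigenvalues computed in \cite{C1}. The contraction is that of Fujita and Kato \cite{FK}, with time cut into pieces as in the stability theory of large solutions \cite{GIP}. Global regularity for \eqref{lim} is known \cite{Scr,C1}, and we include a proof. No result of \cite{C1,C2} is used.

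Section \ref{Sec2} proves Theorem \ref{Main}, and Section \ref{Sec3} deduces the other theorems from it. The Strichartz estimates are proved in the appendix.

\section{Global existence and convergence: proof of Theorem \ref{Main}}\label{Sec2}

From now on, $\ls$ hides a constant depending only on $(\nu,\nu',\Co,\delta)$.

\subsection{A priori estimates}

For $\sigma\in[\frac12,1]$, define $\frac1{p_\sigma}=\frac9{16}-\frac\sigma2$, $\frac1{q_\sigma}=\frac{11}{16}-\frac\sigma2$ and
$$
\|f\|_{X^\sigma}=\|f\|_{(L^2\cap L^{p_\sigma})L^8}+\|\n f\|_{(L^2\cap L^{q_\sigma})L^{8/3}},\qquad
\|F\|_{Y^\sigma}=\|F\|_{(L^1\cap L^{2/(2-\sigma)})L^2}.
$$
For a function $\theta(t,x_3)$, define
$$
\|\theta\|_{\Theta^\sigma}=\|\p_3\theta\|_{(L^{8/7}\cap L^{8/(7-4\sigma)})L^2(\R)} .
$$
All the time exponents here are finite.

We shall use two elementary facts about the vertical component. First, if ${\rm div}f=0$, then $\xi_3^2|\widehat f^3|^2\le|\xi_h|^2|\widehat f^h|^2$, so
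\begin{equation}\label{vert}
|\widehat f^3|\le\omega\,|\widehat f| .
\end{equation}
Second, for $\kappa>0$ we have $\int_\R\omega^{2\kappa}|\xi|^{-1}d\xi_3=\int_\R(1+z^2)^{-\kappa-1/2}dz<\infty$. The Cauchy--Schwarz inequality in $\xi_3$ then gives
\begin{equation}\label{trace}
\|\omega^\kappa\widehat f\|_{L^2_{\xi_h}L^1_{\xi_3}}\le C_\kappa\|f\|_{\dot H^{1/2}} .
\end{equation}

\begin{lem}\label{Lap}
Let $\sigma\in[\frac12,1]$. The following estimates hold uniformly in $\ee$ and in the interval $I$:
\begin{gather}
\|f\cdot\n g\|_{Y^\sigma}+\|g\cdot\n f\|_{Y^\sigma}\ls\|f\|_{X^{1/2}}\|g\|_{X^\sigma},\qquad
\|f^3\p_3\theta\|_{Y^\sigma}\ls\|f^3\|_{L^8\Lvh}\|\theta\|_{\Theta^\sigma},\label{prod}\\
\|f\|_{X^{1/2}}+\|f\|_{X^\sigma}+\|f^3\|_{L^8\Lvh}\ls\|f\|_{E^\sigma}\qquad\mbox{if }{\rm div}f=0.\label{emb}
\end{gather}
Moreover, the solution of $\p_tf+\cA f=\bP F$ with divergence-free value $f_0$ at the left end of $I$ satisfies
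\begin{equation}\label{en}
\|f\|_{E^\sigma}\ls\|f_0\|_{H^\sigma}+\min\big(\|F\|_{Y^\sigma},\|F\|_{L^1H^\sigma}\big).
\end{equation}
\end{lem}

\noindent\textbf{Proof:} We have $\|f^3\p_3\theta\|_{L^2}\le\|f^3\|_{\Lvh}\|\p_3\theta\|_{L^2(\R)}$, and
$$
\tfrac18+\tfrac38=\tfrac12,\qquad \tfrac1{p_{1/2}}+\tfrac1{q_\sigma}=\tfrac1{p_\sigma}+\tfrac1{q_{1/2}}=\tfrac18+\tfrac{7-4\sigma}8=\tfrac{2-\sigma}2 .
$$
So \eqref{prod} is H\"older's inequality.

By interpolation, $E^\sigma\subset\dot E^\tau\subset L^p\dot H^{\tau+2/p}$ for $0\le\tau\le\sigma$ and $p\ge2$. Take $\tau\in\{\frac18,\frac38,\frac12,\sigma\}$ and use the Sobolev embeddings $\dot H^{9/8}\subset L^8$ and $\dot H^{3/8}\subset L^{8/3}$. This bounds the two $X$ norms in \eqref{emb}. Taking $\tau=\frac14$ gives $E^\sigma\subset L^8\dot H^{1/2}$. By \eqref{vert} and \eqref{trace}, $\|f^3\|_{\Lvh}\ls\|\widehat f^3\|_{L^2_{\xi_h}L^1_{\xi_3}}\ls\|f\|_{\dot H^{1/2}}$, which completes \eqref{emb}.

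Finally, for $\tau\in\{0,\sigma\}$, skew-symmetry gives
$$
\tfrac12\tfrac d{dt}\|f\|_{\dot H^\tau}^2+\nu_0\|f\|_{\dot H^{\tau+1}}^2\le\min\big(\|F\|_{L^2}\|f\|_{\dot H^{2\tau}},\ \|F\|_{\dot H^\tau}\|f\|_{\dot H^\tau}\big).
$$
Integrating in time and using $\dot E^\tau\subset L^{2/\tau}\dot H^{2\tau}$ yields \eqref{en}. The computation is done first for $f_0,F$ with bounded spectrum. The general case, including continuity in time, follows by density. $\blacksquare$

\subsection{Study of the limit system}

\begin{prop}\label{Plim}
Under the assumptions of Theorem \ref{Main}, System \eqref{lim} has a global solution, and for $\sigma\in[\frac12,\frac12+\delta]$,
$$
\|\tv\|_{E^{1/2+\delta}}+\|\tG\|_{L^1H^{1/2+\delta}}+\|\tth_\ee\|_{\Theta^\sigma}\ls1 .
$$
\end{prop}

\noindent\textbf{Proof:} Summing the bounds $\|\ddj\p_3\tth_\ee\|_{L^pL^2}\ls2^{j(1-2/p)}\|\ddj\tth_{0,\ee}\|_{L^2}$ over $j$ controls $\|\tth_\ee\|_{\Theta^\sigma}$ by the norm of $\tth_{0,\ee}$ in $\dot B^{-3/4}_{2,1}\cap\dot B_{2,1}^{\sigma-3/4}$. This space contains $B_\delta$.

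On stratified fields $\cA=-\nu\Delta$. On an interval of length $T\le1$, H\"older's inequality gives $\|f\|_{X^{1/2}}\ls T^{(\sigma-1/2)/2}\|f\|_{X^\sigma}$. By Lemma \ref{Lap} and contraction, for any $\sigma\in]\frac12,1]$ the equation for $\tv$ is therefore solvable in $E^\sigma$, on a time depending only on $\nu$, $\sigma$ and the $H^\sigma$ norm of the datum. With $\sigma=\frac12+\delta$ we get $T\gtrsim1$ and $\|\tv\|_{E^{1/2+\delta}([0,T])}\ls1$. In particular $\|\tv(t_0)\|_{H^1}\ls1$ for some $t_0\in]0,T]$.

We restart at $t_0$ with $\sigma=1$. As long as the solution exists,
$$
(\tv\cdot\n\tv\,|\,\tv)_{L^2}=(\tv\cdot\n\tv\,|\,\Delta_h\tv)_{L^2}=0 .
$$
The second equality is the conservation of enstrophy for planar incompressible flows, applied for each $x_3$. Testing the equation with $\tv$ and with $\Delta_h\tv$ thus bounds $\tv$ and $\n_h\tv$ in $\dot E^0$. Hence $\n_h\tv$ is bounded in $L^2H^1\subset L^2L^3$. Testing with $\Delta\tv$ gives
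$$
\tfrac d{dt}\|\n\tv\|_{L^2}^2+\nu\|\Delta\tv\|_{L^2}^2\le\nu^{-1}\|\tv^h\cdot\n_h\tv\|_{L^2}^2\ls\|\n_h\tv\|_{L^3}^2\|\n\tv\|_{L^2}^2 .
$$
By Gronwall's lemma the $H^1$ norm stays bounded. The solution is therefore global, and $\|\tv\|_{E^1([t_0,\infty[)}\ls1$.

Lastly, multiplication by $\tv(t)$ acts on $L^2$ and on $H^1$ with norm $\ls\|\tv\|_{L^\infty}+\|\n\tv\|_{L^3}\ls\|\n\tv\|_{H^{1/2+\delta}}$. By interpolation the same holds on $H^{1/2+\delta}$. So $\|\tG\|_{H^{1/2+\delta}}\ls\|\n\tv\|_{H^{1/2+\delta}}^2$, which is integrable in time. $\blacksquare$

\subsection{Strichartz estimates}

The next proposition is proved in the appendix. Its constants may depend on $\nu,\nu'$, but not on $\ee$.

\begin{prop}\label{PStr}
Let $\nu,\nu',\ee>0$ and let $f$ be oscillating. Then
\begin{align}
\|\Se f\|_{L^pL^r}&\le C_r\,\ee^\kappa\|f\|_{\dot H^{\frac32-\frac3r-\frac2p+2\kappa}}&&\mbox{if }p,r\in[2,\infty[,\ \ 0\le\kappa\le\min\big(\tfrac1p,\tfrac14-\tfrac1{2r}\big),\label{St1}\\
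\|\Se f\|_{L^2L^\infty}&\le C_\kappa\,\ee^\kappa\|f\|_{\dot H^{\frac12+2\kappa}}&&\mbox{if }0<\kappa\le\tfrac1{16},\label{St2}\\
\|(\Se f)^3\|_{L^8\Lvh}&\le C\,\ee^{1/8}\|f\|_{\dot H^{1/2}} .&&\label{St3}
\end{align}
\end{prop}

Both $\Uosc$ and $\tG$ are oscillating. By \eqref{W} and Minkowski's inequality, these estimates hold for $\We$ with $\|f\|_{\dot H^\tau}$ replaced by $\|\Uosc\|_{\dot H^\tau}+\|\tG\|_{L^1\dot H^\tau}$. They hold for $\n\We$ with one more derivative. For $\tau\in[\frac12,\frac12+\delta]$ that quantity is $\ls M_\ee$, by Proposition \ref{Plim}. With $\tau=\frac12$ we get
$$
\|\We\|_{L^2L^8}\ls\ee^{3/16}M_\ee,\qquad\|\n\We\|_{L^2L^{8/3}}\ls\ee^{1/16}M_\ee,\qquad\|\We^3\|_{L^8\Lvh}\ls\ee^{1/8}M_\ee .
$$
Next let $(\sigma,\kappa)$ be $(\frac12,a)$ or $(s,b)$. Then $\kappa\le\frac1{16}\le\frac1{p_\sigma}\le\frac1{q_\sigma}$ and $\tau=\sigma+2\kappa\le\frac12+\delta$, so
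$$
\|\We\|_{L^{p_\sigma}L^8}+\|\n\We\|_{L^{q_\sigma}L^{8/3}}\ls\ee^\kappa M_\ee .
$$
Adding \eqref{St2} with $\kappa=a$, we arrive at
\begin{equation}\label{Wsmall}
\|\We\|_{X^{1/2}}+\|\We^3\|_{L^8\Lvh}+\|\We\|_{L^2L^\infty}\ls\ee^aM_\ee,\qquad\|\We\|_{X^s}\ls\ee^bM_\ee .
\end{equation}
Note also that $\We\in E^{1/2+\delta}$, by \eqref{en}.

\subsection{Fixed point and convergence}

The field $Z=\De-\We$ has to solve
\begin{equation}\label{Z}
\p_tZ+\cA Z+\bP\Lambda Z=-\bP F(Z),\qquad Z_{|t=0}=Z_0=\US-\tv_0,
\end{equation}
where $F(Z)=\Lambda\We+(\We+Z)\cdot\n(\We+Z)$.

\medskip\noindent\emph{The linear problem.} By \eqref{prod} and \eqref{emb}, on any interval $I$ and for divergence-free $f$,
\begin{equation}\label{Lam}
\|\Lambda f\|_{Y^s(I)}\ls\ell(I)\|f\|_{E^s(I)},\qquad\ell(I)=\|\tv\|_{X^{1/2}(I)}+\|\tth_\ee\|_{\Theta^s(I)} .
\end{equation}
The quantity $\ell(I)$ is a sum of six Lebesgue norms in time, with exponents at most $\frac{16}5$, and $\ell(\R_+)\ls1$ by Proposition \ref{Plim}. We can thus cut $\R_+$ into $n\ls1$ intervals on each of which $\ell$ is so small that $\bP\Lambda f$ is absorbed in \eqref{en}. Solve on these intervals in turn, by a Neumann series. We find that $\p_tf+\cA f+\bP\Lambda f=\bP F$, $f(0)=Z_0$, has a unique solution in $E^s$, and
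$$
\|f\|_{E^s}\ls\|Z_0\|_{H^s}+\|F\|_{Y^s} .
$$

\medskip\noindent\emph{Existence.} Let $\lambda=d_\ee+\ee^aM_\ee$. Since $b\le a$, we have $\lambda\le c_0$. By \eqref{prod} and \eqref{Wsmall},
$$
\|F(0)\|_{Y^s}\ls\|\We\|_{X^{1/2}}\big(\|\tv\|_{X^s}+\|\We\|_{X^s}\big)+\|\We^3\|_{L^8\Lvh}\|\tth_\ee\|_{\Theta^s}\ls\lambda,
$$
$$
\|F(Z)-F(Z')\|_{Y^s}\ls\big(\lambda+\|Z\|_{E^s}+\|Z'\|_{E^s}\big)\|Z-Z'\|_{E^s} .
$$
For divergence-free $Z\in E^s$, let $\Psi(Z)$ solve the linear problem with $F=-F(Z)$. For some $C_1\ls1$,
$$
\|\Psi(0)\|_{E^s}\le C_1\lambda,\qquad\|\Psi(Z)-\Psi(Z')\|_{E^s}\le C_1\big(\lambda+\|Z\|_{E^s}+\|Z'\|_{E^s}\big)\|Z-Z'\|_{E^s} .
$$
Choose $c_0\le1$ with $C_1(1+4C_1)c_0\le\frac12$. Then $\Psi$ maps the ball of radius $2C_1\lambda$ into itself and is a contraction there. Its fixed point solves \eqref{Z} on $\R_+$. So $\De=\We+Z\in E^s$ solves \eqref{D}, and $\|\De-\We\|_{E^s}\le2C_1\lambda$.

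\medskip\noindent\emph{Convergence in $L^2L^\infty$.} We have
$$
Z(t)=\Se(t)Z_0-\int_0^t\Se(t-\tau)\bP\big(\Lambda Z+F(Z)\big)(\tau)\,d\tau,\qquad\|\Lambda Z+F(Z)\|_{L^{4/3}L^2}\ls\lambda,
$$
because $Y^s\subset L^{4/3}L^2$. By \eqref{en}, the first term is $\ls d_\ee$ in $E^{1/2+\delta}\subset L^2L^\infty$. By \eqref{decay}, $\Se(t)$ maps $L^2$ to $L^\infty$ with norm $\ls t^{-3/4}$. Convolution with $|t|^{-3/4}$ maps $L^{4/3}(\R)$ to $L^2(\R)$, by the Hardy--Littlewood--Sobolev inequality. Hence $\|Z\|_{L^2L^\infty}\ls\lambda$, and \eqref{Wsmall} gives $\|\De\|_{L^2L^\infty}\ls\lambda$.

\medskip\noindent\emph{Uniqueness.} Let $D,D'\in E^{1/2}([0,T])$ be two solutions of \eqref{D}. Their difference $h$ satisfies $\p_th+\cA h=-\bP(\Lambda h+D\cdot\n h+h\cdot\n D')$. If $h$ vanishes at the left end of $I\subset[0,T]$, Lemma \ref{Lap} gives
$$
\|h\|_{E^{1/2}(I)}\ls\big(\|\tv\|_{X^{1/2}(I)}+\|\tth_\ee\|_{\Theta^{1/2}(I)}+\|D\|_{X^{1/2}(I)}+\|D'\|_{X^{1/2}(I)}\big)\|h\|_{E^{1/2}(I)} .
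$$
The bracket tends to $0$ uniformly with the length of $I$, so $h=0$ on $[0,T]$. The same argument gives uniqueness for \eqref{lim}. Theorem \ref{Main} is proved. $\blacksquare$

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{Sec3}

Under \eqref{H} we have $d_\ee\le\Co\ee^{\alpha_0}$, and $\|\tth_{0,\ee}\|_{B_\delta}\le\Co+1$ for small $\ee$. It remains to choose the parameters in Theorem \ref{Main}.

\subsection{Precise convergence rates}

For Theorem \ref{T3} we have $a=\frac\delta2$. In Points 1 and 2, take $\beta=0$, so that $b=\frac\delta2$, and take $m_0=c_0/2$. In Point 3, take $\beta=\frac\delta2-\gamma$. Then $b-\gamma=\frac\beta2>0$, so $\ee^bM_\ee\to0$, while $\ee^aM_\ee\ls\ee^{\delta/2-\gamma}$. This proves Theorem \ref{T3}.

For Theorem \ref{T2}, apply Theorem \ref{Main} with $\delta'=\min(\delta,\frac12)$ in place of $\delta$, and with $\beta=\eta\delta$. By interpolation, the assumptions for $\delta$ imply those for $\delta'$, up to a constant factor. Since $\eta\delta\le\frac13$,
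\begin{equation}\label{gap}
\delta'-\eta\delta\ge\min\big((1-\eta)\delta,\tfrac16\big).
\end{equation}
Hence $a\ge b\ge\frac12\min(\frac\delta2,\frac18)\ge\frac\delta{16}$, and $\ee^aM_\ee\le\ee^bM_\ee\ls\ee^{\delta/32}$. This gives the global solution and \eqref{T2a}. The case $\eta=\frac12$ is Theorem \ref{T1}.

\subsection{Estimates for the frequency truncations}

We now prove \eqref{T2b}. Write $R=R_\ee$ and $s=\frac12+\eta\delta\le\frac56$. We have $\We-\We^T=\Pi\We$, where $\Pi$ is a Fourier multiplier with values in $[0,1]$. Its symbol is supported in the union of $\{|\xi|\ge R/2\}$ and $\Omega=\{|\xi|\le R/2,\ |\xi_h|\le2r_\ee\}$, and $|\Omega|\ls R^{-11}$. The H\"older and Hausdorff--Young inequalities give
$$
\|\widehat g\|_{L^2(\Omega)}\ls R^{-11(1/p-1/2)}\|g\|_{L^p},\qquad1\le p\le2 .
$$
On $\Omega$ we have $(1+|\xi|)^s\ls1+R^{\eta\delta}|\xi|^{1/2}$. Taking $p=q$, we get
$$
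\|\Pi\Uosc\|_{H^s}\ls\big(R^{-(1-\eta)\delta}+R^{\eta\delta-11\delta/2}\big)\ee^{-\gamma}\ls R^{-(1-\eta)\delta}\ee^{-\gamma} .
$$
Next, $|\cF\tG|\le|\cF(\tv\cdot\n\tv)|$ and $\|\tv\cdot\n\tv\|_{L^1L^{3/2}}\le\|\tv\|_{L^2L^6}\|\n\tv\|_{L^2L^2}\ls1$. Taking $p=\frac32$ and using Proposition \ref{Plim} and \eqref{gap},
$$
\|\Pi\tG\|_{L^1H^s}\ls R^{-(\delta'-\eta\delta)}+R^{s-11/6}\ls R^{-(1-\eta)\delta}+R^{-1/6} .
$$
By \eqref{en}, $\|\We-\We^T\|_{E^s}\ls\ee^{\frac{(1-\eta)\delta}{1554}-\gamma}+\ee^{\frac1{9324}}$. Together with \eqref{T2a}, this is \eqref{T2b}. $\blacksquare$

\begin{rem}\label{Rsharp}
{\rm The middle exponent in \eqref{T2b} cannot be increased. Take $\tv_0=0$, $\tth_{0,\ee}=\tth_0=0$ and $\Uo=\ee^{-\gamma}R^{1-\delta}\psi(Rx)e_4$, where $\psi\ne0$ is a small Schwartz function with spectrum in $\{1\le|\xi|\le2\}$. All the assumptions hold, for any $\alpha_0$, and $\We^T=0$. At time $0$, $\|\De-\We^T\|_{\dot H^{1/2+\eta\delta}}$ is a constant multiple of $\ee^{-\gamma}R^{-(1-\eta)\delta}$.}
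\end{rem}

\section{Appendix: proof of Proposition \ref{PStr}}

\subsection{Classical tools}

We use the following three facts.
\begin{itemize}
\item Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}. Let $\Phi$ be real and smooth on an interval $I$, with $|\Phi^{(k)}|\ge A>0$. Suppose that $k=2$, or that $k=1$ and $\Phi'$ is monotone. Then $|\int_Ie^{i\Phi}\psi|\le CA^{-1/k}(\|\psi\|_{L^\infty}+\|\psi'\|_{L^1})$, with an absolute constant $C$.
\item The Hardy--Littlewood--Sobolev inequality \cite[Chapter 1]{BCD}. Convolution with $|t|^{-\alpha}$ maps $L^p(\R)$ to $L^q(\R)$ if $1<p<q<\infty$ and $\frac1p+\alpha=1+\frac1q$.
\item The bound $\|u\|_{L^r}^2\le C_r\sum_j\|\ddj u\|_{L^r}^2$ for $2\le r<\infty$ \cite[Chapter 2]{BCD}.
\end{itemize}
We also need the usual $TT^*$ argument, in the following form.

\begin{lem}\label{TT}
Let $0\le\mu\in L^1(\R^d)$, let $\phi$ be real and measurable, and let $2<p<\infty$. Suppose that $|\int e^{ix\cdot\xi+it\phi}\mu\,d\xi|\le A|t|^{-2/p}$ for all $x$ and all $t\ne0$. Then
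$$
\Big\|\int e^{ix\cdot\xi+it\phi(\xi)}\mu(\xi)^{1/2}h(\xi)\,d\xi\Big\|_{L^p_tL^\infty_x}\le C_pA^{1/2}\|h\|_{L^2} .
$$
\end{lem}

\noindent\textbf{Proof:} Let $T$ be this operator and $u(t,x)$ a test function. Expanding the square,
$$
\|T^*u\|_{L^2}^2\le A\iint|t-t'|^{-2/p}\|u(t)\|_{L^1}\|u(t')\|_{L^1}\,dt\,dt'\le C_p^2A\|u\|_{L^{p'}L^1}^2 ,
$$
by the Hardy--Littlewood--Sobolev inequality. Conclude by duality. $\blacksquare$

\subsection{The linearized system: reduction to equal viscosities}

Let $\bar\nu=\frac{\nu+\nu'}2$, and denote by $e^{it\omega}$ the Fourier multiplier with symbol $e^{it\omega(\xi)}$.

\begin{lem}\label{Lav}
For oscillating $f$, there are complex-valued oscillating fields $f_\pm$ and $\cR(t)$ such that $|\widehat f_\pm|\le|\widehat f|$,
$$
\Se(t)f=e^{\bar\nu t\Delta}\sum_\pm e^{\pm it\omega/\ee}f_\pm+\cR(t),
$$
and, for every $\kappa\in[0,1]$,
$$
|\widehat\cR(t,\xi)|\le C\Big(\frac{\ee|\xi|^2}{\omega(\xi)}\Big)^\kappa e^{-\nu_0t|\xi|^2}|\widehat f(\xi)| .
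$$
\end{lem}

\noindent\textbf{Proof:} Fix $\xi$ with $\xi_h\ne0$. The range of the symbol of $\bP-\bP_2$ has the orthonormal basis $(e,e_4)$, where $e=\big(-\frac{\xi_3\xi_h}{|\xi||\xi_h|},\omega,0\big)$. We have $\bP\cB e=-\omega e_4$ and $\bP\cB e_4=\omega e$. In this basis, $w(t)=\widehat{\Se(t)f}(\xi)$ solves
$$
w'=-\big(\bar\nu|\xi|^2+k\Sigma+nJ\big)w,\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
with $k=\frac{\nu-\nu'}2|\xi|^2$ and $n=\omega/\ee$. Since $\Sigma J=-J\Sigma$, the vector $y=e^{\bar\nu t|\xi|^2}e^{tnJ}w$ solves
$$
y'=-k\,e^{2tnJ}\Sigma y .
$$
The matrices $e^{\tau J}$ and $\Sigma$ are unitary, so $|y(t)|\le e^{|k|t}|y(0)|$ and $|y'|=|k||y|$. Write $e^{2tnJ}=\frac d{dt}\big((2nJ)^{-1}e^{2tnJ}\big)$ and integrate by parts:
$$
|y(t)-y(0)|\le\frac{|k|}{2n}\Big(|y(t)|+|y(0)|+\int_0^t|y'|\Big)\le\frac{|k|}n\,e^{|k|t}|y(0)| .
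$$
The same bound holds trivially with $2$ in place of $|k|/n$. Define $\widehat\cR=e^{-\bar\nu t|\xi|^2}e^{-tnJ}(y(t)-y(0))$. It satisfies the claimed estimate because $\bar\nu|\xi|^2-|k|=\nu_0|\xi|^2$. What remains of $w$ is $e^{-\bar\nu t|\xi|^2}e^{-tnJ}\widehat f$, and we take for $\widehat f_\pm$ the orthogonal projections of $\widehat f$ on the two eigenspaces of $J$. $\blacksquare$

\subsection{Isotropic Strichartz estimates}

\emph{Dispersion.} We claim that
\begin{equation}\label{disp3}
\Big|\int_\cC e^{ix\cdot\xi+it\omega(\xi)}d\xi\Big|\le C|t|^{-1/2} .
\end{equation}
Write $\xi=\rho(\zeta\sin\varphi,\cos\varphi)$ with $\zeta\in\mathbb S^1$ and $\varphi\in[0,\pi]$. Then $\omega=\sin\varphi$, and the phase is
$$
(t+\rho\,x_h\cdot\zeta)\sin\varphi+\rho x_3\cos\varphi=A\cos(\varphi-\varphi_0),\qquad A\ge|t+\rho\,x_h\cdot\zeta| ,
$$
where $A$ and $\varphi_0$ do not depend on $\varphi$. Cut $[0,\pi]$ at the points where $\varphi-\varphi_0\in\frac\pi4\mathbb Z$. On each of the at most five pieces, the first derivative of the phase is monotone, and either the first or the second derivative has modulus at least $A/\sqrt2$. By van der Corput's lemma (or trivially if $A\le1$),
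$$
\Big|\int_0^\pi e^{iA\cos(\varphi-\varphi_0)}\sin\varphi\,d\varphi\Big|\le CA^{-1/2}\le C|t+\rho\,x_h\cdot\zeta|^{-1/2} .
$$
Now $\int_{3/4}^{8/3}|t+l\rho|^{-1/2}d\rho\le C|t|^{-1/2}$ for every real $l$. Indeed, if $|l|\le|t|/6$ then $|t+l\rho|\ge|t|/2$, and otherwise the integral is at most $C|l|^{-1/2}$. Integrating in $\rho$ and $\zeta$ gives \eqref{disp3}.

\medskip\noindent\emph{Frequencies of size one.} Let $f$ have spectrum in $\cC$, and let $u=\Se f$. By \eqref{decay} and Bernstein's inequality, for some $c>0$,
\begin{equation}\label{triv}
\|u(t)\|_{L^r}\le Ce^{-ct}\|f\|_{L^2},\qquad2\le r\le\infty .
\end{equation}
We also have
\begin{equation}\label{L4}
\|u\|_{L^4L^\infty}\le C\ee^{1/4}\|f\|_{L^2} .
\end{equation}
To see this, use the decomposition of Lemma \ref{Lav}. The heat flow is a contraction on $L^\infty$. So the main term is handled by \eqref{disp3} and Lemma \ref{TT}, with $\mu=\mathbf 1_\cC$, $\phi=\pm\omega/\ee$ and $p=4$. For the remainder, take $\kappa=\frac14$. Since $\omega^{-1/4}\in L^2(\cC)$, we get $\|\cR(t)\|_{L^\infty}\le\|\widehat\cR(t)\|_{L^1}\le C\ee^{1/4}e^{-ct}\|f\|_{L^2}$.

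Now let $(p,r,\kappa)$ be as in \eqref{St1}, or let $(p,r)=(2,\infty)$ and $\kappa\in\{0,\frac18\}$. Then $4\kappa<1$ and $(1-4\kappa)r\ge2$, so \eqref{triv} gives
$$
\|u(t)\|_{L^r}\le\|u(t)\|_{L^\infty}^{4\kappa}\|u(t)\|_{L^{(1-4\kappa)r}}^{1-4\kappa}\le C\|u(t)\|_{L^\infty}^{4\kappa}\,e^{-c(1-4\kappa)t}\|f\|_{L^2}^{1-4\kappa} .
$$
As $\kappa\le\frac1p$, H\"older's inequality in time and \eqref{L4} yield $\|u\|_{L^pL^r}\le C_r\ee^\kappa\|f\|_{L^2}$, for every $\ee>0$.

\medskip\noindent\emph{Summation.} The symbol of $\bP\cB$ is homogeneous of degree $0$. Hence $\Se(t)[f(2^j\cdot)]=[S_{4^j\ee}(4^jt)f](2^j\cdot)$. For any oscillating $f$ and the same exponents, we deduce
\begin{equation}\label{dy}
\|\ddj\Se f\|_{L^pL^r}\le C_r(4^j\ee)^\kappa\,2^{j(\frac32-\frac3r-\frac2p)}\|\ddj f\|_{L^2} .
\end{equation}
For $r<\infty$, square and sum over $j$, using Minkowski's inequality (recall $p\ge2$). This gives \eqref{St1}. For \eqref{St2}, apply \eqref{dy} with the exponents $0$ and $\frac18$. For $0<\kappa\le\frac1{16}$ we obtain
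$$
\|\Se f\|_{L^2L^\infty}\le C\ee^\kappa\|f\|_{\dot H^{1/2+2\kappa}}\sum_{j\in\mathbb Z}\min\big((4^j\ee)^{-\kappa},(4^j\ee)^{\frac18-\kappa}\big),
$$
and the sum is bounded independently of $\ee$. $\blacksquare$

\subsection{Anisotropic Strichartz estimate}

Let $\varpi(z)=(1+z^2)^{-1/2}$, so that $\omega(\xi)=\varpi(\xi_3/|\xi_h|)$. We claim that
\begin{equation}\label{disp1}
\Big|\int_\R e^{iyz+it\varpi(z)}\varpi(z)^3\,dz\Big|\le C|t|^{-1/4}\qquad\mbox{for all }y\in\R .
\end{equation}
This is clear for $|t|\le1$. For $|t|\ge1$, the sets $\{|z|\ge|t|^{1/8}\}$ and $\{\,||z|-2^{-1/2}|\le|t|^{-1/4}\}$ each contribute at most $C|t|^{-1/4}$. What remains consists of at most three intervals. On them,
$$
|\varpi''(z)|=\frac{|2z^2-1|}{(1+z^2)^{5/2}}\ge c\,|t|^{-3/8},
$$
so van der Corput's lemma bounds their contribution by $C|t|^{-5/16}$. This proves \eqref{disp1}.

Let $\cF_h$ be the horizontal Fourier transform. By Plancherel and Minkowski,
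\begin{equation}\label{mink}
\|u\|_{L^8\Lvh}\le C\|\cF_hu\|_{L^2_{\xi_h}L^8_tL^\infty_{x_3}} .
\end{equation}
We use Lemma \ref{Lav} again. The heat flow is a contraction on $\Lvh$, so we may drop it from the main term. Fix $\xi_h\ne0$ and substitute $\xi_3=|\xi_h|z$:
$$
\cF_h\big(e^{\pm it\omega/\ee}f_\pm^3\big)(\xi_h,x_3)=\frac1{2\pi}\int_\R e^{i|\xi_h|x_3z\pm it\varpi(z)/\ee}\,\varpi(z)^{3/2}h(z)\,dz,
$$
where $h(z)=|\xi_h|\,\varpi(z)^{-3/2}\widehat f_\pm^3(\xi_h,|\xi_h|z)$. By \eqref{vert}, $\|h\|_{L^2}^2\le\int|\xi||\widehat f|^2d\xi_3$. Apply \eqref{disp1} and Lemma \ref{TT} with $\mu=\varpi^3$, $\phi=\pm\varpi/\ee$ and $p=8$. The $L^8_tL^\infty_{x_3}$ norm of the last display is then at most $C\ee^{1/8}\|h\|_{L^2}$. By \eqref{mink}, the main term is bounded by $C\ee^{1/8}\|f\|_{\dot H^{1/2}}$.

For the remainder, \eqref{vert} and Lemma \ref{Lav} with $\kappa=\frac18$ give
$$
\|\widehat\cR^3(\cdot,\xi)\|_{L^8_t}\le C\ee^{1/8}\omega^{7/8}\,\big\||\xi|^{1/4}e^{-\nu_0t|\xi|^2}\big\|_{L^8_t}\,|\widehat f|\le C\ee^{1/8}\omega^{7/8}|\widehat f| .
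$$
Integrate in $\xi_3$ and use \eqref{mink} and \eqref{trace}. This gives the same bound for $\cR^3$, and \eqref{St3} is proved. $\blacksquare$

\begin{rem}
{\rm The restriction to the third component, which is the only one that meets $\p_3\tth_\ee$, is necessary. Suppose $f=f_1(x_h)f_2(x_3)e_4$, where $\widehat f_1$ is supported in $\{|\xi_h|\le\ee^2\}$ and $f_2$ is fixed, with spectrum in $\{1\le|\xi_3|\le2\}$. For $t\le1$, $\Se(t)f$ differs from $e^{\nu't\Delta}f$ by $O(\ee)\|f\|_{L^2}$, so its fourth component gains no power of $\ee$ in $L^8\Lvh$. For this reason \cite[Proposition 4.8]{C2}, which is stated for the whole vector, has to be replaced by an estimate such as \eqref{St3}.}
\end{rem}

\end{document}
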